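# Sharp Bounds for Fictitious Play in Near-Potential Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far from equilibrium fictitious play can remain in a finite game at distance $\delta$ from a potential game. Candogan, Ozdaglar and Parrilo proved convergence to a neighborhood of the equilibria when there are finitely many of them and $\delta$ is below a threshold that depends on the game. We remove both hypotheses and find the optimal dependence on $\delta$. With two players, the empirical frequencies converge to the set of $C\delta$-equilibria, where $C$ is independent of the payoffs. The best such $C$ is $2^{\Theta(n)}$ for $n\times n$ games. With three or more players and bounded payoffs, no linear bound holds: the worst case is of order exactly $\delta^{2/3}$. Finally, almost every potential game has a neighborhood in which fictitious play converges to an exact equilibrium.

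## 1. Introduction

Fictitious play converges to the equilibrium set in potential games (Monderer and Shapley, 1996), but it can cycle in general games (Shapley, 1964). Since payoffs are rarely known exactly, one would like to know how much of this convergence survives a perturbation.

Candogan et al. (2013) studied this question for an $M$-player game $\mathcal G$ whose gains from unilateral deviations are within $\delta$ of those of a game with potential $\phi$. Their main result on fictitious play (Theorem 6.2 of the 2011 preprint) assumes that $\mathcal G$ has finitely many equilibria, and that $\delta$ is below a threshold depending on $\mathcal G$. It states that, for every small $\epsilon>0$, the empirical frequencies approach the neighborhood of the equilibria of radius
$$\frac{4ML\,f(M\delta)}{\epsilon}+f(M\delta+\epsilon).\tag{1}$$
Here $L$ is a Lipschitz constant of $\phi$, and $f(\alpha)$ is the largest distance from an $\alpha$-equilibrium to the equilibrium set. The threshold and the function $f$ both depend on the payoffs, so (1) gives no guarantee that is uniform over games.

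We prove a uniform guarantee and show that it is optimal. We measure performance by the *limiting regret* $\rho$: the limit superior of the total amount that the players could gain by deviating from their empirical frequencies. One might expect $\rho=O(\delta)$, as for better and best response dynamics (Candogan et al., 2013). This is true for two players. The next example indicates why it fails for three.

**Example 1.1.** Three players choose $a^m\in\{0,1\}$ and share the payoff $-a^1a^2a^3+\frac r2\sum_{m<l}a^ma^l$, where $r>0$ is small. If each uses $1$ with frequency $\alpha$, the advantage of playing $1$ is $\alpha(r-\alpha)$. On the way from the equilibrium $\alpha=0$ to the equilibrium $\alpha=r$, the regret reaches order $r^2$, but the potential gains only $r^3/2$. This suggests that a perturbation of size $\delta\approx r^3$ could make the passage recur forever. Section 4.1 constructs a game in which it does.

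Table 1 summarizes the results. The number $n$ is the total number of pure strategies, and $\kappa$ measures the three-player interactions in $\phi$.

| Games | Upper bound | Lower bound |
|---|---|---|
| All finite games | $\rho\le M^{O(n)}(\delta+\kappa^{1/3}\delta^{2/3})$ (Theorem 3.1) | $\rho\ge\delta^{2/3}/16$ with $M=3$, $n=36$, $\kappa=1$ (Theorem 4.1) |
| Two players, with $n_1$ and $n_2$ strategies | $\rho\le\big(7\binom{n_1+n_2}{n_1}+9\big)\delta$ (Theorem 3.1) | $\rho\ge 2^k\delta/(56k^2)$ with $n_1=n_2=5k$ (Theorem 4.2) |
| Games near a regular potential game | Convergence to one equilibrium (Corollary 3.2) | |

*Table 1: The upper bounds hold for every tie-breaking rule. No ties occur in the examples that give the lower bounds.*

*Related Literature:* The closest work is Candogan et al. (2013), from which we take the distance between games and the use of $\phi$ as an approximate Lyapunov function. Aydın et al. (2021) extend that analysis to decentralized play. Benaïm et al. (2005) relate fictitious play to a differential inclusion, and Benaïm et al. (2012) prove qualitative perturbation results for such inclusions.

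For gradient descent with bias $\eta$ on an analytic function, Tadić and Doucet (2017) bound the limiting gradient by $O(\eta^{1/2})$; see Bolte et al. (2024) for nonsmooth functions. Our first step follows their plan of controlling the objective through its nearly critical values, in the spirit of Yomdin (1983). It needs a different estimate, because small regret does not force a small gradient near the boundary of a simplex. Our second step, which gives the exponents $1$ and $2/3$, is a convexity property of the regret. It is related to the improvement principle of Monderer and Sela (1997).

Panageas et al. (2023) and Anagnostides et al. (2026) show that learning can be exponentially slow in exact potential games. Our lower bounds concern the limit rather than the time needed to reach it. They use a cycle of the type found by Shapley (1964), a binary counter, and a penalty that spreads play over blocks of strategies. The last device is modeled on reductions from many players to two (Daskalakis et al., 2009).

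*Paper Organization:* Section 2 fixes notation. Section 3 proves the convergence results, and Section 4 gives the lower bounds. Section 5 lists open questions. Two longer proofs are in the Appendix.

## 2. Preliminaries

### 2.1. Games and Regret

A game $\mathcal G$ has $M\ge2$ players, finite strategy sets $E^m$ and utilities $u^m$, extended multilinearly to mixed strategies. Let $n=\sum_m|E^m|$ and $\Delta=\prod_m\Delta E^m\subset\mathbb R^n$. We write $|x-y|=\frac12\|x-y\|_1$. Define
$$F(x)=\big(u^m(a,x^{-m})\big)_{m,a},\qquad g^m_a(x)=\max_{b\in E^m}u^m(b,x^{-m})-u^m(a,x^{-m}).$$
The *regret* at $x\in\Delta$ is
$$R(x)=\sum_{m,a}x^m(a)\,g^m_a(x)=\max_{b\in\Delta}\langle F(x),b-x\rangle .$$
The maximizers $b$ form the best response set $BR(x)$. The set $\mathcal X_\epsilon$ of $\epsilon$-equilibria satisfies $\{R\le\epsilon\}\subset\mathcal X_\epsilon\subset\{R\le M\epsilon\}$.

### 2.2. Near-Potential Games

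Throughout, $\hat{\mathcal G}$ is a potential game with potential $\phi$ and regret function $\hat R$. We assume that its *maximum pairwise difference* from $\mathcal G$ is at most $\delta$. This means that every pure unilateral deviation changes the deviator's utility in $\mathcal G$ and the potential $\phi$ by amounts that differ by at most $\delta$.

Adding a function of the opponents' strategies to $u^m$ affects neither regret nor best responses. We may therefore write $u^m=\phi+\zeta^m$ with $0\le\zeta^m\le\delta$. Then $F=\nabla\phi+\zeta$, where $\zeta(x)=(\zeta^m(a,x^{-m}))_{m,a}$. For $x,y,b,b'\in\Delta$,
$$|\langle\zeta(x),b-b'\rangle|\le M\delta,\qquad|\langle\zeta(x)-\zeta(y),b-b'\rangle|\le2(M-1)\delta\,|x-y|.\tag{2}$$
For the second inequality, note that player $m$'s term compares the expectations of a $[-\delta,\delta]$-valued function under $x^{-m}$ and $y^{-m}$. The total variation distance between these distributions is at most $\sum_{l\ne m}\frac12\|x^l-y^l\|_1$.

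**Definition 2.1.** Let $\kappa$ be the largest absolute value of a third difference $D_iD_jD_l\phi$. Here $i,j,l$ are distinct players, and $D_i$ takes the difference between two pure strategies of player $i$. If $M=2$, let $\kappa=0$.

Thus $\kappa=0$ whenever $\phi$ is a sum of two-player terms. If the utilities of $\mathcal G$ lie in an interval of length $U$, then $\kappa\le4(U+\delta)$.

### 2.3. Fictitious Play

Starting from any pure profile $p_0$, *fictitious play* chooses pure profiles $p_t\in BR(\mu_t)$, where $\mu_t=\frac1t\sum_{s<t}p_s\in\Delta$. Hence $\mu_{t+1}-\mu_t=(p_t-\mu_t)/(t+1)$. Let $\mathcal L$ be the set of limit points of $(\mu_t)$, and put
$$\rho=\limsup_{t\to\infty}R(\mu_t)=\max_{\mathcal L}R .$$

**Proposition 2.1** (Benaïm et al., 2005). *The set $\mathcal L$ is compact and connected. Each of its points equals $x(0)$ for some Lipschitz curve $x:\mathbb R\to\mathcal L$ with $\dot x\in BR(x)-x$ almost everywhere.*

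## 3. Convergence of Fictitious Play

We first show that $\phi$ varies by only $O(\delta)$ on $\mathcal L$. We then show that a large regret at one point of $\mathcal L$ would force a larger variation.

### 3.1. Variation of the Potential

**Lemma 3.1.** *Let $\psi$ be a polynomial. Every interior point of the interval $\psi(\mathcal L)$ equals $\psi(x)$ for some $x\in\mathcal L$ such that $\langle\nabla\psi(x),b-x\rangle\le0$ for some $b\in BR(x)$.*

*Proof.* If $c$ is an interior point, then $\psi(\mu_t)\ge c>\psi(\mu_{t+1})$ for infinitely many $t$. At these times, Taylor's formula gives $\psi(\mu_t)=c+O(1/t)$ and $\langle\nabla\psi(\mu_t),p_t-\mu_t\rangle\le O(1/t)$. Pass to a subsequence on which $p_t$ is constant and $\mu_t$ converges. ∎

**Lemma 3.2.** *For $\eta\ge0$, the Lebesgue measure of $\{\phi(x):x\in\Delta,\ \hat R(x)\le\eta\}$ is at most*

*(i) $M^{c_0n}\eta$, where $c_0$ is an absolute constant;*

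*(ii) $3\binom{n_1+n_2}{n_1}\eta$, if $M=2$ and $|E^m|=n_m$.*

Part (i) is proved in the Appendix. Part (ii) uses the best response polyhedron of Lemke and Howson (1964).

*Proof of (ii).* The polyhedron
$$P=\{(y,\beta)\in\Delta E^1\times\mathbb R:\ \phi(y,b)\le\beta\text{ for all }b\in E^2\}$$
contains no line, has dimension $n_1$, and is defined by $n_1+n_2$ inequalities. So it has at most $\binom{n_1+n_2}{n_1}$ vertices.

Suppose $\hat R(x)\le\eta$, and let $\alpha=\max_a\phi(a,x^2)$. The affine functions $\alpha-\phi(y,x^2)$ and $\beta-\phi(y,x^2)$ are nonnegative on $P$. Their sum equals $\hat R(x)$ at the point $(x^1,\max_b\phi(x^1,b))$. Hence the sum is at most $\eta$ at some vertex $(y,\beta)$, and there $|\alpha-\beta|\le\eta$. Since $\alpha-\eta\le\phi(x)\le\alpha$, we obtain $\phi(x)\in[\beta-2\eta,\beta+\eta]$. ∎

Let $\omega$ be the length of $\phi(\mathcal L)$. A best response in $\mathcal G$ is a $\delta$-best response in $\hat{\mathcal G}$, so $\langle\nabla\phi(x),b-x\rangle\ge\hat R(x)-M\delta$ for $b\in BR(x)$. By Lemma 3.1, the interior of $\phi(\mathcal L)$ lies in $\phi(\{\hat R\le M\delta\})$. Lemma 3.2 now gives
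$$\omega\le M^{c_0n+1}\delta,\qquad\text{and}\qquad\omega\le6\tbinom{n_1+n_2}{n_1}\delta\ \text{ if }M=2.\tag{3}$$

### 3.2. Limiting Regret

Up to controlled errors, the regret along a best response curve satisfies the trapezoid inequality that characterizes convex functions. This rules out narrow peaks.

**Lemma 3.3.** *For every $h\in(0,1]$,*
$$\rho\le\frac{7\omega}{6h}+\Big(2M^2+\frac M3\Big)\delta+\frac{M^3\kappa h^2}{6}.$$

*Proof.* Take a curve as in Proposition 2.1 with $R(x(0))=\rho$. Then $R(x)=\langle F(x),\dot x\rangle$ almost everywhere, and $|x(t)-x(t')|\le M|t-t'|$. For $s>0$ put
$$I(s)=\int_{-s}^sR(x(t))\,dt,\qquad x_\pm=x(\pm s),\qquad v=x_+-x_- .$$
Integrating the inclusion gives $x_+=e^{-2s}x_-+(1-e^{-2s})b$ for some $b\in\Delta$. Therefore
$$v=(1-e^{-2s})(b-x_-)=(e^{2s}-1)(b-x_+).$$
Since $R\ge0$ and $1-e^{-2s}\le e^{2s}-1$, it follows that
$$\langle F(x_+)+F(x_-),v\rangle\le(e^{2s}-1)\big(R(x_+)+R(x_-)\big)=(e^{2s}-1)I'(s).\tag{4}$$

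We next compare $I(s)=\int_{-s}^s\langle\nabla\phi(x)+\zeta(x),\dot x\rangle\,dt$ with half the left side of (4). The third derivative of $\theta\mapsto\phi(x_-+\theta v)$ on $[0,1]$ is a sum of at most $M^3$ terms. Each is $(1-e^{-2s})^3$ times an average of third differences of $\phi$. The error bound for the trapezoid rule thus gives
$$\phi(x_+)-\phi(x_-)\le\tfrac12\langle\nabla\phi(x_+)+\nabla\phi(x_-),v\rangle+\tfrac1{12}M^3\kappa(2s)^3 .$$
By (2), for almost every $t\in[-s,s]$,
$$\big\langle\zeta(x(t))-\tfrac12(\zeta(x_+)+\zeta(x_-)),\ \dot x(t)\big\rangle\le2M(M-1)\delta s .$$
Integrating this and using (4), we obtain
$$I(s)\le\frac{e^{2s}-1}2I'(s)+\Theta(s),\qquad\Theta(s)=4M(M-1)\delta s^2+\tfrac23M^3\kappa s^3 .$$

Let $J(s)=I(s)/(1-e^{-2s})$. Then $J(0+)=\rho$, and
$$J'(s)=\frac{\frac12(e^{2s}-1)I'(s)-I(s)}{2\sinh^2s}\ge-\frac{\Theta(s)}{2s^2}.$$
Hence $\rho\le J(h)+2M(M-1)\delta h+M^3\kappa h^2/6$. Finally, $I(h)\le\omega+2M\delta h$ by (2), and $1-e^{-2h}\ge6h/7$ for $h\le1$. ∎

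**Theorem 3.1.** *There is an absolute constant $c$ with the following property. In every finite game within distance $\delta$ of a potential game, every fictitious play path satisfies*
$$\rho\le M^{cn}\big(\delta+\kappa^{1/3}\delta^{2/3}\big).$$
*If there are two players, with $n_1$ and $n_2$ strategies, then*
$$\rho\le\Big(7\tbinom{n_1+n_2}{n_1}+9\Big)\delta .$$

*Proof.* Insert (3) into Lemma 3.3. If $\kappa\le\delta$, which includes the case $M=2$, take $h=1$. If $0<\delta<\kappa$, take $h=(\delta/\kappa)^{1/3}$. If $\delta=0$, let $h\to0$. ∎

Let $\bar\rho$ denote the bound of Theorem 3.1. Since $\mathcal L\subset\mathcal X_{\bar\rho}$, we obtain the following replacement for (1).

**Corollary 3.1.** *In every finite game, the empirical frequencies converge to the neighborhood of radius $f(\bar\rho)$ of the equilibrium set.*

To compare the two radii, consider games of a fixed size with bounded payoffs, in which $f(\alpha)$ is uniformly of order $\alpha^\theta$ with $0<\theta\le1$. The best choice of $\epsilon$ in (1) gives order $\delta^{\theta^2/(1+\theta)}$, an exponent of at most $\theta/2$. Corollary 3.1 gives the exponent $2\theta/3$, and $\theta$ for two players. When $\theta=1$ and the equilibria are separated, the neighborhood in fact collapses to a point, as we show next.

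### 3.3. Exact Convergence

**Theorem 3.2.** *Suppose that $\mathcal G$ has finitely many equilibria, at pairwise distances at least $d_0$. Suppose also that $\min_{y\in\mathcal X_0}|x-y|\le\Gamma R(x)$ for all $x\in\Delta$. If $2\Gamma\bar\rho<d_0$ and $2M\Gamma\delta\le1$, then every fictitious play path converges to a single equilibrium.*

*Proof.* The connected set $\mathcal L$ lies in the union of the disjoint closed balls of radius $\Gamma\bar\rho$ around the equilibria. So it lies in one of them, with center $x^*$ say, and $|x-x^*|\le\Gamma R(x)$ on $\mathcal L$.

Let $\psi(x)=\phi(x)+\langle\zeta(x^*),x\rangle$. For $x\in\mathcal L$ and $b\in BR(x)$, (2) gives
$$\langle\nabla\psi(x),b-x\rangle\ge R(x)-2(M-1)\delta|x-x^*|\ge R(x)/M.\tag{5}$$
By Lemma 3.1, the only possible interior point of $\psi(\mathcal L)$ is $\psi(x^*)$. Hence this interval has empty interior, and $\psi$ is constant on $\mathcal L$. By (5), $R$ vanishes along every curve of Proposition 2.1. Thus $\mathcal L=\{x^*\}$. ∎

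A potential game is *regular* if two conditions hold at each equilibrium: every pure best response has positive probability, and the Hessian of $\phi$ on the face spanned by the supports is nonsingular. Swenson et al. (2020) prove that, for each size, all potential games outside a closed null set are regular.

**Corollary 3.2.** *If $\hat{\mathcal G}$ is regular, there is $\bar\delta>0$ such that, in every game within distance $\bar\delta$ of $\hat{\mathcal G}$, every fictitious play path converges to a Nash equilibrium of that game.*

*Proof.* Let $\hat x$ be an equilibrium of $\hat{\mathcal G}$ with supports $S^m$, and fix $a^m\in S^m$. On the affine hull of $\Delta$, let $\Phi(x)$ list the coordinates $x^m(a)$ for $a\notin S^m$, and the differences $u^m(a,x^{-m})-u^m(a^m,x^{-m})$ for $a\in S^m\setminus\{a^m\}$. For $\mathcal G=\hat{\mathcal G}$, regularity makes the Jacobian of $\Phi$ invertible at $\hat x$.

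By the inverse function theorem with parameters, there are a small ball $V$ around $\hat x$ and a constant $C$ such that, for all small $\delta$, the map $\Phi$ has a zero $x^*\in V$ and $|x-x^*|\le C\|\Phi(x)\|$ on $V$. We may also assume that, on $V$, we have $x^m(a)\ge1/C$ for $a\in S^m$ and $g^m_a(x)\ge1/C$ for $a\notin S^m$. Then $x^*$ is an equilibrium of $\mathcal G$. Since $x^m(a)g^m_a(x)\le R(x)$, each coordinate of $\Phi(x)$ is at most $CR(x)$ in absolute value on $V\cap\Delta$.

In particular, the equilibria of $\hat{\mathcal G}$ are isolated, so there are finitely many. Choose their balls with disjoint closures. Outside the balls, $R\ge\hat R-M\delta$ is bounded away from zero for small $\delta$. Thus $d_0$ and $\Gamma$ can be chosen uniformly, and Theorem 3.2 applies once $\delta$ is small enough. ∎

## 4. Lower Bounds

### 4.1. Three Players

**Theorem 4.1.** *For every $\delta\in(0,1]$ there is a three-player game, with $12$ strategies per player and payoffs in $[-3,3]$, within distance $\delta$ of a potential game with $\kappa=1$, that has the following property. From a suitable initial profile, best responses are always unique, and $\rho\ge\delta^{2/3}/16$.*

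Rescaling gives $\rho\ge\kappa^{1/3}\delta^{2/3}/16$ whenever $0<\delta\le\kappa$. Adding players with a single strategy extends the example to every $M\ge3$.

*Proof.* Choose a transcendental $r$ with $12r^3\le\delta\le13r^3$, so that $r<1/2$. Let $\Lambda>12$ be irrational. Player $m\in\mathbb Z_3$ chooses $(a^m,b^m,c^m)\in\{0,1\}^2\times\mathbb Z_3$. Define
$$\phi=-a^1a^2a^3+\frac r2\sum_{m<l}a^ma^l+\frac{r^2}2\sum_{m\ne l}a^m\big(b^l-\tfrac12\big),$$
$$u^m=\phi+r^3\Big[20\,b^m\big(\mathbf 1\{c^{m+1}=0\}-\tfrac12\big)+B(c^m,c^{m+1})\Big],$$
where $B(c,c-1)=1/\Lambda$, $B(c,c+1)=-1$ and $B(c,c)=0$. The bracket varies by at most $12$ with player $m$'s strategy, so the distance is at most $\delta$. The claims about $\kappa$ and the payoffs are immediate.

Start every player at $(1,0,0)$, and break ties by a common rule. We will see that no tie occurs. All players then make the same choices. Let $\alpha_t,\beta_t,\gamma_t$ be the frequencies of $a=1$, $b=1$ and $c=0$. A player's utility is additive in her three coordinates, so she optimizes them separately. The advantages of $a=1$ and $b=1$ are
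$$P_t=\alpha_t(r-\alpha_t)+r^2\big(\beta_t-\tfrac12\big),\qquad Q_t=r^2\alpha_t+20r^3\big(\gamma_t-\tfrac12\big).$$
Neither vanishes, because the frequencies are rational, $\alpha_t>0$, and $r$ is transcendental.

*Step 1: the coordinate $c$ is a clock.* If $N(c)$ counts past plays of $c$, then $c$ is chosen to maximize the score $N(c-1)-\Lambda N(c+1)$. During a run of $c$, its score is constant, the score of $c+1$ rises by $1$ per step, and the score of $c+2$ falls by $\Lambda$ per step. So a run of length $\ell$ is followed by a run of $c+1$ of length at least $\Lambda\ell$. Consequently, a run that starts at time $T$ covers $[T,12T)$.

As $\Lambda$ is irrational, a tie would require all three counts to be equal. This never happens at $t\ge1$. One count is zero during the first two runs, and afterwards the value of the last completed run has a larger count than the value of the run before it.

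*Step 2: $\alpha$ is reset.* We have $P_t<0$ when $\alpha_t\ge3r/2$, so $\alpha_t\le2r$ for all large $t$. For such $t$,
$$\gamma_t<\tfrac25\Rightarrow Q_t<0,\qquad\gamma_t>\tfrac12\Rightarrow Q_t>0,\qquad\beta_t<\tfrac14\Rightarrow P_t<0 .$$
Let $T$ be a large time at which a run of $c=0$ starts, and put $\tau=T/144$. The previous run of $c=0$ ended by time $\tau$. So $\gamma_t<2/5$, and $b=0$ is played, for $3\tau\le t\le1.6T$. This gives $\beta_t<1/4$, so that $a=0$ is played, for $13\tau\le t\le2T$. Therefore
$$\alpha_{2T+1}\le2r\,\frac{13\tau+1}{2T}<\frac r{10}.$$

*Step 3: $\alpha$ is released.* For $2T<t<12T$ we have $\gamma_t>1/2$. Thus $b=1$ is played, $\beta_t$ increases, and $\beta_t>1/2$ for $5T\le t<12T$. In the latter range, $a=1$ is played whenever $\alpha_t<r/2$. Hence there is a first time $t_2\in(2T,12T]$ with $\alpha_{t_2}\ge r/2$, and $\alpha_{t_2}=r/2+O(1/T)$.

Let $t_1\in(2T,t_2)$ be the first time after $2T$ at which $a=1$ is played. Then $\alpha_{t_1}<r/10$ and $P_{t_1}>0$, so $\beta_{t_2}\ge\beta_{t_1}\ge\frac12-0.09$. It follows that $P_{t_2}\ge0.16r^2-O(1/T)$. Each player's regret at $t_2$ is at least $(1-\alpha_{t_2})P_{t_2}$. Letting $T\to\infty$ gives
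$$\rho\ge3\cdot\tfrac34\cdot0.16\,r^2\ge0.36\,(\delta/13)^{2/3}\ge\delta^{2/3}/16 .\qquad∎$$

### 4.2. Two Players

**Theorem 4.2.** *For every $k\ge2$ and $\delta>0$ there is a symmetric two-player game, with $5k$ strategies per player, within distance $\delta$ of a potential game, that has the following property. From a suitable initial profile, best responses are always unique, and $\rho\ge2^k\delta/(56k^2)$.*

Together with Theorem 3.1, this shows that the best constant for two players with equally many strategies is $2^{\Theta(n)}$. By adding players with a single strategy, the same holds for the constant in the first bound of Theorem 3.1, for each fixed $M$.

The game simulates a train of $k$ gears, each turning at half the speed of the one before. The perturbation pushes the gears forward. Each move of the first gear lowers the potential slightly, moves of the middle gears conserve it, and a move of the last gear releases the accumulated loss at once. The proof is in the Appendix.

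## 5. Conclusions

For games of a fixed, sufficiently large size with bounded payoffs, the worst limiting regret of fictitious play has order $\delta$ with two players and order $\delta^{2/3}$ with three or more. Near a generic potential game it is zero. We leave two questions open.

*Constants:* For two players with $N$ strategies each, the best constant lies between $2^{N/5}/O(N^2)$ and $O(4^N)$. We have not determined the base of the exponential. Nor have we shown that the coefficient of the $\delta^{2/3}$ term, taken by itself, must be exponential.

*Asymmetric play:* Both examples involve no ties, but they use symmetric games and symmetric initial profiles. We do not know whether the same lower bounds hold on open sets of games.

## Appendix A. Proofs of Sections 3 and 4

### Proof of Lemma 3.2(i)

We use effective quantifier elimination (Basu et al., 2006, Theorem 14.16) in the following form. Consider a first-order formula over $\mathbb R$ with $s$ polynomials of degree at most $d\ge2$, boundedly many free variables, and boundedly many quantifier blocks whose sizes have product $q$. It is equivalent to a quantifier-free formula with $(sd)^{O(q)}$ polynomials of degree $d^{O(q)}$.

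Call a set in boundedly many variables *simple* if it is described without quantifiers by $M^{O(n)}$ polynomials of degree $M^{O(n)}$. A formula of bounded length in simple sets then defines a simple set. All implied constants are absolute.

By scaling $\phi$ we may assume $\eta=1$; the case $\eta=0$ follows by monotonicity. Let
$$S_c=\{x\in\Delta:\phi(x)=c,\ \hat R(x)\le1\},\qquad V=\{c:S_c\ne\emptyset\}.$$
We must bound the measure of $V$.

*Step 1: a selection of low degree.* For $c\in V$, the function $\sigma(c,\xi)=\min_{x\in S_c}\langle\xi,x\rangle$ is concave in $\xi\in\mathbb R^n$. By Fubini's theorem, we can fix $\xi$ such that $\sigma(c,\cdot)$ is differentiable at $\xi$ for almost every $c\in V$. Let $x_j(c)$ be its right partial derivative at $\xi$ in the $j$th coordinate direction $\mathbf 1_j$. At a point of differentiability, the gradient is the minimizer, so $x(c)\in S_c$ for almost every $c\in V$. By semialgebraicity, outside a finite subset of $V$ we have $x(c)\in S_c$ and $x$ is $C^1$.

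Consider the set
$$\{(c,\tau,v):\ \langle\xi+\tau\mathbf 1_j,x\rangle=v\text{ for some }x\in S_c\}.$$
The condition $\hat R(x)\le1$ says that there are numbers $\lambda^m\ge\max_a\phi(a,x^{-m})$ with $\sum_m(\lambda^m-\phi(x))\le1$. Using squared slack variables and summing squares, we can write the set as a projection of the zero set of one polynomial of degree at most $2M$ in $O(n)$ variables. So it is simple. It follows that the graph of $(c,\tau)\mapsto\sigma(c,\xi+\tau\mathbf 1_j)$, the graph of $x_j$, and the set
$$V_j=\{c:\ x_j\text{ is differentiable at }c,\ -x_j'(c)\ge x_j(c)>0\}$$
are simple. In particular, $V_j$ is a union of $M^{O(n)}$ intervals and points.

The graph of $x_j$ has empty interior, so each of its points is a zero of one of the nonzero polynomials describing it. The product of these is a nonzero polynomial $P(c,y)=\sum_ip_i(c)y^i$, of degree at most $D=M^{O(n)}$, that vanishes on the graph.

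*Step 2: the sets $V_j$ cover all but finitely many points of $V$.* Let $\hat g_j\ge0$ be the payoff gaps of $\hat{\mathcal G}$ at $x(c)$, so that $\sum_j\hat g_jx_j\le1$. Differentiate $\phi(x(c))=c$. Since each player's probabilities sum to one, we get $1=\sum_j\hat g_j\cdot(-x_j')$. If $x_j=0$, then $x_j'=0$. So $-x_j'\ge x_j>0$ for at least one $j$.

*Step 3: the intervals in $V_j$ are short.* Let $V_j$ contain an interval of length $\ell$. The nonzero $p_i$ have at most $D(D+1)$ complex roots in total. Hence some open subinterval of length $\ell/(D+1)^2$ contains the real part of none of these roots. On its middle third $I$, each nonzero $p_i$ varies in absolute value by a factor of at most $2^D$.

For $c\in I$, the nonzero terms $p_i(c)x_j(c)^i$ sum to zero. So the two largest in absolute value are within a factor $D$ of each other. If the same pair of indices $i<l$ occurs at two points $c<c'$ of $I$, then
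$$e^{c'-c}\le\big(x_j(c)/x_j(c')\big)^{l-i}\le D^24^D ,$$
so $c'-c\le4D$. There are at most $(D+1)^2$ pairs, so $I$ has length at most $4D(D+1)^2$. Thus $\ell\le12(D+1)^5$. Summing over the intervals and over $j$ proves the lemma. ∎

### Proof of Theorem 4.2

By scaling, we may take $\delta=7$.

*The game.* The strategies are the pairs $(i,a)$, with *gear* $i\in\{1,\dots,k\}$ and $a\in\mathbb Z_5$. Two strategies *conflict* in the following cases, and are *compatible* otherwise:

- $(i,a)$ and $(i,b)$, when $a-b\notin\{-1,0,1\}$;
- $(i,b)$ and $(i+1,a)$, when $b-2a\notin\{0,1,2\}$.

Note that the only strategy of gear $i-1$ compatible with both $(i,a)$ and $(i,a+1)$ is $(i-1,2a+2)$. Put
$$\lambda=2^{k+1},\qquad w=k2^{k+8},\qquad\epsilon=\frac1{4w},\qquad H=\frac{2\lambda}\epsilon,\qquad K=2Hw .$$

Define a symmetric matrix $S$ as follows. It equals $-H$ on conflicting pairs. It equals $2^i(3-d)$ on the pair $(i,b),(i+1,a)$ when $b-2a\equiv d\in\{0,1,2\}$. It is zero elsewhere. Let $C_0((i,a\pm1),(i,a))=\pm3$, with all other entries zero. The payoff of strategy $p$ against $q$ is
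$$A(p,q)=S(p,q)+C(p,q)-K\,\mathbf 1\{p,q\text{ are in the same gear}\}.$$
Here $C$ is within $1/(8k)$ of $C_0$ entrywise, and is chosen so that the entries of $A$ are linearly independent over $\mathbb Q$. Best responses to empirical frequencies are then unique. The matrix $A-C$ is symmetric, so it is a potential for a game at distance at most $7$. On compatible pairs $|S+C|\le\lambda$, and on conflicting pairs $-2H\le S+C\le\lambda-H$.

Start both players at $(1,0)$. They make the same choice at every time $t$, and we now write $p_t$ for this strategy. A *turn* of gear $i$ is a time at which $p_t$ is in gear $i$. Let $N_t(i)$ count its turns before $t$, and set
$$U_t(p)=\sum_{s<t}(S+C)(p,p_s),\qquad Y_t(i)=\max_aU_t(i,a),\qquad Z_t(i)=N_t(i)-Y_t(i)/K .$$
The gear played at time $t$ minimizes $Z_t$, and $p_t$ attains $Y_t$ for that gear.

The proof has four steps. The gears are played almost equally often, they stay meshed, they keep turning, and each move of the last gear creates a large regret.

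*Step 1: the gears share the turns.* We claim that $Z_t(i)-Z_t(j)\le2$ for all $i,j,t$. Each $Y(i)/K$ changes by at most $1/w$ per step. So if the claim holds at both ends of an interval of $\ell$ steps, the numbers $\nu_i$ of turns in that interval satisfy
$$|\nu_i-\nu_j|\le4+2\ell/w,\qquad\nu_i\ge0.99\,\ell/k-4.\tag{6}$$
In particular, every gear has a turn in any $5k$ consecutive steps.

Assume the claim before time $t$. Let $s$ be the last turn of gear $i$ before $t$, or $0$ if there is none. Then $t-s\le5k+1$ and $Z_s(i)\le Z_s(j)$. Hence $Z_t(i)-Z_t(j)\le1+2(5k+1)/w\le2$, which proves the claim.

*Step 2: the gears stay meshed.* We prove the following by induction on $t$.

> $(\ast)$ The play $p_t$ conflicts with none of the preceding $w$ plays, and with at most $\epsilon t$ of all earlier plays.

Suppose that $1\le t<k$ and that gears $1,\dots,t$ have been played in this order. Their strategies have negative cumulative payoff, because of $K$. Strategies of gears beyond $t+1$ have cumulative payoff at most $1/8$. In gear $t+1$, the strategies compatible with $p_{t-1}$ have cumulative payoff at least $2-1/8$, and the others have negative payoff. Compatible ones exist, since $2$ is invertible modulo $5$. So the first $k$ plays visit the gears in order without conflict, and $Y(i)\ge0$ at the first turn of gear $i$.

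Now let $t\ge k$ be a turn of gear $i$, and let $s$ be an earlier turn of that gear, or $0$. By induction, the strategy used at each earlier turn meets no conflict before the next turn. Therefore $Y_t(i)\ge Y_s(i)-\lambda(t-s)$. If $p_t$ conflicts with $\nu$ plays in $[s,t)$, then also
$$Y_t(i)=U_t(p_t)\le Y_s(i)+\lambda(t-s)-H\nu .$$
Thus $\nu\le\epsilon(t-s)$. Taking $s=0$ proves the second part of $(\ast)$. For the first part, take $s\in[t-2w,t-w]$, or $s=0$ if $t\le2w$. Then $\nu\le1/2$, so $\nu=0$.

*Step 3: the gears keep turning.* By $(\ast)$, consecutive plays of a gear differ by at most $1$ modulo $5$. Lift them to an integer *position* $\pi_i$ that changes by at most $1$ at each turn and is constant between turns. From time $k$ on, $d_i=\pi_i-2\pi_{i+1}$ lies in $\{0,1,2\}+5\mathbb Z$ and changes by at most $2$ per step. We can therefore choose the lifts so that always $d_i\in\{0,1,2\}$.

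Suppose that all plays in an interval of $\ell$ steps are compatible with both $(i,a)$ and $(i,a+1)$. Consider the lead $W=U(i,a+1)-U(i,a)$. Apart from $C-C_0$, each turn of gear $i-1$ adds $2^i$ to $W$, each turn of gear $i+1$ subtracts $2^i$, and each turn of gear $i$ adds $3$. With $\nu_0=\nu_{k+1}=0$, the increase of $W$ is therefore at least
$$2^i(\nu_{i-1}-\nu_{i+1})+3\nu_i-\frac\ell{4k}\ \ge\ \nu_i-2^k\Big(4+\frac{2\ell}w\Big)-\frac\ell{4k}\ \ge\ \frac\ell{2k}-2^{k+3},\tag{7}$$
by (6). This is positive when $\ell\ge w/4$.

We deduce that, for turns $s<t$ of gear $i$,
$$t-s\ge w/4\quad\Longrightarrow\quad\pi_i(t)\ge\pi_i(s).\tag{8}$$
First let $t-s\le w$. All plays in $[s,t]$ are then pairwise compatible, so gear $i$ uses at most two adjacent positions there. If (8) failed, we would have $p_s=(i,a+1)$ and $p_t=(i,a)$ for some $a$. Then $W_s\ge0\ge W_t$, contradicting (7). For $t-s>w$, insert a turn in $[s+w/4,s+w/2]$ and use induction.

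Suppose that $\pi_k$ is bounded above. Then so is every $\pi_i$, and by (8) all positions are eventually constant. Let $i$ be the least index with $d_i\le1$, or $i=k$ if there is none. All late plays are compatible with both $(i,\pi_i)$ and $(i,\pi_i+1)$. By (7), the lead of $(i,\pi_i+1)$ tends to infinity, which is impossible because $(i,\pi_i)$ keeps being played. So $\pi_k$ is unbounded above, and $\pi_k\to\infty$ by (8).

*Step 4: the last gear creates regret.* For large $j$, let $T_j$ be the last turn of gear $k$ at position $j$. Its next turn $T_j'\le T_j+5k$ is at position $j+1$. By (8), all its turns in $(T_{j-1},T_j-w]$ are at position $j$.

Apply $(\ast)$ at $T_j$ and $T_j'$. All but at most $3\epsilon T_j$ of the plays of gear $k-1$ before $T_j$ are compatible with both $(k,j)$ and $(k,j+1)$, and so equal $(k-1,2j+2)$. The same holds for $j+1$, and $2j+2\not\equiv2j+4\pmod5$. Therefore
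$$\frac{T_j}{2k}\le N_{T_j}(k-1)\le6\epsilon T_{j+1},$$
which gives $T_{j+1}\ge4T_j$.

Write $T=T_j$. Since $T_{j-1}\le T/4$, (6) shows that $(k,j)$ is played at least $T/(2k)$ times before $T$. This exceeds $2\epsilon T$, so by $(\ast)$ every play in $[T_j',2T)$ is compatible with $(k,j)$. Each such play is also compatible with $(k,j+1)$, which is played at every turn of gear $k$ in $(T,3T]$.

The lead $W=U(k,j+1)-U(k,j)$ is nonnegative at $T_j'$. Gears $k-1$ and $k$ each have at least $T/(2k)$ turns in $[T_j',2T)$. The first expression in (7) thus gives $W_{2T}\ge2^kT/(2k)$. So at $\mu_{2T}$, the strategy $(k,j)$ has frequency at least $1/(4k)$ and payoff gap at least $2^k/(4k)$, for each of the two players. Hence
$$R(\mu_{2T})\ge\frac{2^k}{8k^2}=\frac{2^k\delta}{56k^2}.$$
This holds for all large $j$, which proves the theorem. ∎
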